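\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defin}[teo]{Definition}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\epsilon}
\newcommand{\A}{{\cal A}}
\newcommand{\C}{{\cal C}}
\newcommand{\T}{{\cal T}}
\newcommand{\La}{\Lambda}

\begin{document}

\title{Growth Rates of the Exceptional Clusters of Dynamical Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Critical dynamical percolation on the triangular lattice has exceptional times at which the cluster of the origin is infinite. Schramm and Steif asked whether this cluster has the same growth rate at all such times. We determine exactly which growth types occur. The answer is a series test: a non-decreasing function that passes it is the growth type of the cluster on a set of times of Hausdorff dimension $31/36$, and almost surely no function that fails it ever occurs. For example, let $\pi(r)$ be the one-arm probability. At every exceptional time, the volume of the cluster within distance $r$, divided by $r^2\pi(r)$, eventually lies between $(\log r)^{-43/48+o(1)}$ and $(\log r)^{5/96+o(1)}$. Each bound is attained at some times, while at others the ratio stays between two positive constants.
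\end{abstract}

\section{Introduction}

This paper is about the size of the infinite clusters that appear in critical dynamical percolation. We begin by describing the model and the question. We then review what is known and state our results.

\bigskip
{\bf Critical Percolation}

Each site of the triangular lattice (of mesh one) is open or closed with probability $1/2$, independently. Let $B(z,r)$ be the set of sites within Euclidean distance $r$ of $z$. Put $B(r)=B(0,r)$ and $A(r,R)=B(R)\setminus B(r)$. The boundary $\partial D$ of a set $D$ of sites consists of the sites of $D$ with a neighbor outside $D$. An {\it open cluster of $D$} is a connected component of the open sites of $D$, and closed clusters are defined likewise.

For $r\geq1$, let $\pi(r)$ be the probability that an open path joins $0$ to $\partial B(r)$. For $0<r<1$, set $\pi(r)=r^{-5/48}$. The one-arm exponent \cite{LSW} and quasi-multiplicativity (see \cite{N}) give, for every $\e>0$,
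\begin{equation}\label{arm}
C_\e^{-1}(R/r)^{5/48-\e}\leq \frac{\pi(r)}{\pi(R)}\leq C_\e (R/r)^{5/48+\e},\qquad 0<r\leq R.
\end{equation}
The typical volume of a cluster of diameter $r$ is
$$v(r)=r^2\pi(r).$$
We use the Harris inequality and the Russo--Seymour--Welsh (RSW) estimates freely. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants.

\bigskip
{\bf Exceptional Times}

In dynamical percolation \cite{HPS97}, the configuration $\omega_0$ is critical and each site is resampled at the rings of its own Poisson clock of rate one. Let $\C_t$ be the open cluster of the origin in $\omega_t$, and define
$$\T=\{t\geq0:|\C_t|=\infty\},\qquad V_t(r)=|\C_t\cap B(r)|.$$
Schramm and Steif \cite{SS} proved that $\T$ is almost surely non-empty, with $\dim_H\T\leq 31/36$. Garban, Pete and Schramm \cite{GPS} proved equality. Question 6 in Section 10 of \cite{SS} asks for the growth rate of $V_t$ at the first exceptional time, and {\it whether the growth rate is the same at all exceptional times}.

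The closest earlier work is that of Hammond, Pete and Schramm \cite{HPS15}. They showed that at a typical exceptional time the configuration is Kesten's incipient infinite cluster, whose volume in $B(r)$ is of order $v(r)$ in probability \cite{K}. They also showed that the law at the first exceptional time is different. Tail bounds for the volumes of static clusters are in \cite{BCKS,J,Ki}. The fact that the exponent $91/48$ is common to all exceptional times needs only bounds of this kind and a union bound, and we make no claim to it. Our concern is the growth rate up to constants.

\bigskip
{\bf Analogies With Dynamical Random Walks}

At this precision, the question resembles one about the law of the iterated logarithm. That law holds at all times for the dynamical random walk of Benjamini, H\"aggstr\"om, Peres and Steif \cite{BHPS}. For the dynamical discrete web, Fontes, Newman, Ravishankar and Schertzer \cite{FNRS} showed that it fails on a set of times of dimension one. We will see that percolation is of the second kind, and that all its possible behaviors can be listed.

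\bigskip
{\bf Main Results}

As usual, two positive non-decreasing functions have the same {\it growth type}, written $f\approx g$, if for some $C$ and all large $r$,
$$C^{-1}g(r/C)\leq f(r)\leq Cg(Cr).$$

Cut a disc of radius $r$ into boxes of side $r/m$. A cluster that visits all the boxes has volume about $m^2v(r/m)$, and this has probability about $e^{-cm^2}$. A cluster confined to one row has volume about $m\,v(r/m)$, and this has probability about $e^{-cm}$. This motivates the following definition.

\begin{defin}{\bf [Admissibility]}
For $r,y>0$, let $m^+(r,y)$ be the least integer $m\geq1$ with $m^2v(r/m)\geq y$. Let $m^-(r,y)$ be the least integer $m\geq1$ with $m\,v(r/m)\leq y$. Put
$$\Psi(r,y)=m^+(r,y)^2+m^-(r,y).$$
A positive non-decreasing function $f$ is admissible if
\begin{equation}\label{test}
\sum_{j=1}^n\Psi\big(2^j,f(2^j)\big)=O(n).
\end{equation}
\end{defin}

With $x=y/v(r)$, (\ref{arm}) shows that $\Psi=x^{96/5+o(1)}$ as $x\to\infty$ and $\Psi=x^{-48/43+o(1)}$ as $x\to0$.

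\medskip
{\bf --Tameness.} Our first result restricts the growth at all exceptional times simultaneously.

\begin{teo}\label{tame}
There is a constant $C_0$ such that almost surely, for every $t\in\T$,
$$\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\Psi\big(2^j,V_t(2^j)\big)\leq C_0 .$$
In particular, $V_t\approx f$ is possible only for admissible $f$.
\end{teo}

{\bf --Existence of Times With Prescribed Growth.} Our main result is that there is no other restriction.

\begin{teo}\label{main}
Let $f$ be admissible. Almost surely,
$$\dim_H\{t\in\T:\ V_t\approx f\}=31/36 .$$
\end{teo}

To state some consequences, let
\begin{align*}
v_+(r)&=r^2\pi\big(r/\sqrt{\log r}\big)=v(r)(\log r)^{5/96+o(1)},\\
v_-(r)&=\frac{r^2}{\log r}\,\pi(r/\log r)=v(r)(\log r)^{-43/48+o(1)}.
\end{align*}

\begin{cor}\label{env}
There is a constant $C$ such that the following hold almost surely.
\begin{itemize}
\item[(i)] For every $t\in\T$ and all large $r$, $\ C^{-1}v_-(r)\leq V_t(r)\leq Cv_+(r)$.
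\item[(ii)] For every $t\in\T$ and $K\geq1$, the integers $j$ with $V_t(2^j)/v(2^j)\notin[1/K,K]$ have upper density at most $C/K$.
\item[(iii)] Each of the following three properties holds on a subset of $\T$ of dimension $31/36$:
$$V_t(r)\asymp v(r),\qquad \limsup_{r\to\infty}\frac{V_t(r)}{v_+(r)}>0,\qquad \liminf_{r\to\infty}\frac{V_t(r)}{v_-(r)}<\infty .$$
\end{itemize}
\end{cor}

So the growth rate is not the same at all exceptional times, and the bounds in (i) are sharp up to constants. Parts (i) and (ii) apply to the first exceptional time, although we do not identify the finer fluctuations at that particular time. Proposition \ref{upper} shows that fixing the constant in $V_t\asymp v$ lowers the dimension strictly.

\medskip
{\bf --Method.} The events that prescribe a growth rate are not monotone, and they depend on volumes. Sharp decorrelation estimates are known for crossing and arm events \cite{GPS,TV}. We combine the sharp estimate for one arm with a crude polynomial estimate for everything else. This is enough because the freedom in the constants makes the additional constraints arbitrarily cheap per scale.

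The second moment scheme and the revealment inequality are from \cite{SS}. Events imposed at every scale, with a dimension that approaches its maximum as a constant grows, appear in \cite{FNRS}. The control of non-monotone events by monotone ones and by pivotal sites follows \cite{GHSS,TV}. The recursion in Lemma \ref{recursion} is a local lemma argument of the type used by Peres and Schlag \cite{PS}.

\section{Tameness}

This section contains the proof of Theorem \ref{tame}. We start with some properties of $m^\pm$.

\begin{lem}\label{cost}
\begin{itemize}
\item[(a)] $m^+$ is non-decreasing in $y$ and $m^-$ is non-increasing in $y$. Changing $r$ and $y$ by bounded factors changes $m^\pm$ by bounded factors.
\item[(b)] If $y\geq v(r)$, then $m^-=1$ and $y\asymp (m^+)^2v(r/m^+)$. If $y\leq v(r)$, then $m^+=1$ and $y\asymp m^-v(r/m^-)$.
\item[(c)] For $a\geq1$,
$$m^+(ar,ay)\leq C\Big(1+\frac{m^+(r,y)}a\Big),\qquad m^-\Big(\frac ra,\frac ya\Big)\leq C\Big(1+\frac{m^-(r,y)}a\Big).$$
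\end{itemize}
\end{lem}

\begin{proof}
For real $m>0$, put $\phi_+(r,m)=m^2v(r/m)$ and $\phi_-(r,m)=m\,v(r/m)$. Since $1/10<5/48<1/9$, (\ref{arm}) gives, for $b\geq1$,
$$cb^{1/10}\leq\frac{\phi_+(r,bm)}{\phi_+(r,m)}\leq Cb^{1/9},\qquad cb^{-9/10}\leq\frac{\phi_-(r,bm)}{\phi_-(r,m)}\leq Cb^{-8/9}.$$
Hence $\phi_+(r,m)\geq cy$ implies $m^+(r,y)\leq C(1+m)$, and $\phi_-(r,m)\leq Cy$ implies $m^-(r,y)\leq C(1+m)$. Part (a) follows, and (b) follows from the minimality of $m^\pm$. For (c), note that
$$\phi_+(ar,m/a)=a^2r^2\pi(a^2r/m)\geq ca\,\phi_+(r,m),\qquad \phi_-(r/a,m/a)=\phi_-(r,m)/a.\qedhere$$
\end{proof}

By (a), admissibility depends only on the growth type. The next two static estimates are proved in the Appendix.

\begin{lem}\label{up}
There is $\lambda>0$ with the following property. Let $A=A(r,R)$ and $1\leq h\leq r$. Let $X\subset A$ be covered by $n$ squares of the grid $h\Z^2$. Let $Y$ be the number of $x\in X$ joined by an open path in $A$ to $\partial A\cup\partial B(x,h)$. Then
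$$\E\exp\big(\lambda Y/v(h)\big)\leq e^n .$$
\end{lem}

Every site of $X$ that belongs to an infinite open cluster is counted by $Y$.

\begin{lem}\label{low}
For $r\geq1$ and every integer $m\geq1$, the probability that some open cluster of $A(r,2r)$ crosses this annulus and has fewer than $c\,m\,v(r/m)$ sites is at most $Ce^{-cm}$.
\end{lem}

Fix a large constant $K$. For $j\geq1$, let $r=2^{j-1}$ and $A=A(r,2r)$. Let $M_j^+$ be the least integer $m\geq1$ for which the variable $Y$ of Lemma \ref{up}, with $X=A$ and $h=r/m$, is at most $Km^2v(r/m)$. This always holds for $m=r$. Lemma \ref{up} with $n=16m^2$ gives $\P(M_j^+>m)\leq e^{-m^2}$. Let $M_j^-$ be the least $m$ for which the event of Lemma \ref{low} does not occur.

The variables $Z_j=(M_j^+)^2+M_j^-$ are independent and satisfy $\E e^{cZ_j}\leq C$. Therefore, for a large constant $K_0$,
\begin{equation}\label{chern}
\P(Z_1+\dots+Z_n>K_0n)\leq 8^{-n}.
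\end{equation}

In a unit time interval, the clocks in $B(2^n)$ ring $O(4^n)$ times on average. Given the clocks, the configuration after each ring is critical percolation. So the event in (\ref{chern}) occurs at some time of the interval with probability $O(2^{-n})$. By the Borel--Cantelli lemma, almost surely, for every $t\geq0$,
\begin{equation}\label{allt}
Z_1(\omega_t)+\dots+Z_n(\omega_t)\leq K_0n\quad\mbox{for all large }n.
\end{equation}

Now take $t\in\T$. Since $\C_t$ crosses every annulus, Lemma \ref{cost}(a) gives
$$m^-(2^j,V_t(2^j))\leq CM_j^-.$$
Let $y_0=V_t(1)$ and $y_i=V_t(2^i)-V_t(2^{i-1})$. Then $m^+(2^i,y_i)\leq CM_i^+$, where $M_0^+=1$. For each $j$, some $i\leq j$ satisfies $V_t(2^j)\leq 2^{j-i+1}y_i$. By Lemma \ref{cost}(a) and (c),
$$m^+(2^j,V_t(2^j))^2\leq C+C\sum_{i=0}^j4^{i-j}(M_i^+)^2 .$$
Summing both bounds over $j\leq n$ and using (\ref{allt}) proves Theorem \ref{tame}.

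\section{Sensitivity to Resampling}

Let $g$ be a function of finitely many sites, with Fourier--Walsh coefficients $\hat g(S)$. Put
$$Q_t(g)=\E[g(\omega_0)g(\omega_t)]=\sum_S e^{-t|S|}\hat g(S)^2 .$$
We identify events with their indicators. The following properties are immediate:
\begin{itemize}
\item $Q_t^{1/2}$ is a norm;
\item $Q_t(g)\leq Q_t(g')$ if $|g|\leq g'$;
\item $Q_t(gg')=Q_t(g)Q_t(g')$ if $g$ and $g'$ depend on disjoint sets of sites.
\end{itemize}
Let $\nabla_xg$ be half the difference between the values of $g$ with $x$ open and with $x$ closed. It does not depend on the state of $x$, and $\widehat{\nabla_xg}(S)=\hat g(S\cup\{x\})$ for $x\notin S$.

We quote two results. The first is the two-time estimate of \cite[Section 9]{GPS}; see also \cite{TV}. Let $H(r)$ be the event that an open path joins $0$ to $\partial B(r)$. For every $\e>0$,
\begin{equation}\label{gps}
Q_t(H(r))\leq C_\e\,t^{-5/36-\e}\,\pi(r)^2,\qquad r\geq1,\ 0<t\leq1.
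\end{equation}
The second is \cite[Theorem 1.8]{SS}. If a randomized adaptive algorithm determines $g$ and examines each site with probability at most $\delta$, then
\begin{equation}\label{reveal}
\sum_{|S|=k}\hat g(S)^2\leq\delta k\,\E[g^2],\qquad k\geq1.
\end{equation}

Call an event {\it $s$-coarse} if, for some finite set $D$, it is determined by the collection of open and closed clusters of $D$ of diameter at least $2s$. Such an event may depend on the exact volumes of these clusters.

\begin{prop}\label{coarse}
Let $s\geq16$, and let $G$ be an $s$-coarse event that is increasing or decreasing. For $0<t\leq1$,
$$\sum_xQ_t(|\nabla_xG|)\leq Cs^{-1/20}t^{-3},$$
where $C$ is universal.
\end{prop}

\begin{proof}
Take a square grid of lines of mesh $s$, with a uniformly random shift. Examine the sites of $D$ within distance one of the lines, and then explore their open or closed clusters in $D$. This finds every cluster of diameter at least $2s$, so it determines $G$.

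A given site is within distance $\sqrt s$ of the lines with probability at most $4/\sqrt s$. Otherwise, it is examined only if it or one of its neighbors has a monochromatic path to distance $\sqrt s-2$. So we may take
$$\delta=4s^{-1/2}+14\pi(\sqrt s-2)\leq Cs^{-1/20}.$$

Since $G$ is monotone, $\nabla_xG$ has constant sign. By (\ref{reveal}),
$$\sum_xQ_t(|\nabla_xG|)=\sum_S|S|e^{-t(|S|-1)}\hat G(S)^2\leq\delta\sum_{k\geq1}k^2e^{-t(k-1)}\leq C\delta t^{-3}.\qedhere$$
\end{proof}

\section{Existence of Times With Prescribed Growth}\label{exist}

The goal of this section is the following proposition.

\begin{prop}\label{events}
Let $f$ be admissible and $0<\e<10^{-3}$. There are events $F^n\supset F^{n+1}$, defined for all large $n$, each of positive probability and depending on finitely many sites, such that:
\begin{itemize}
\item[(i)] on $\bigcap_nF^n$, the cluster of the origin is infinite and has the growth type of $f$;
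\item[(ii)] $Q_t(F^n)\leq Ct^{-5/36-481\e}\,\P(F^n)^2$ for $0<t\leq1$, with $C$ independent of $n$ and $t$.
\end{itemize}
\end{prop}

The construction has three large parameters $\La$, $N$ and $K$, chosen in this order. We take $\La\geq16$ to be a power of $2$, and set
$$r_k=\La^k,\qquad \A_k=A(r_k,r_{k+1}).$$
We first decide how much volume to put in each annulus.

\begin{lem}\label{targets}
There are positive numbers $w_k$, $k\geq1$, with
$$\sum_{i\leq k}w_i\asymp f(r_k)\qquad\mbox{and}\qquad\sum_{k\leq n}\Psi(r_k,w_k)=O(n).$$
\end{lem}

\begin{proof}
Write $f_k=f(r_k)$. By (\ref{test}), $\sum_{k\leq n}\Psi(r_k,f_k)=O(n)$. In particular $m^-(r_k,f_k)=O(k)$, so $f_k\to\infty$. The indices therefore split into finite maximal intervals on which $\lfloor\log_2f_k\rfloor$ is constant. On such an interval $[a,b]$, set
$$w_a=f_a,\qquad w_k=\La^{k-b}f_b\quad(a<k\leq b).$$
The sum of the $w_k$ over any non-empty initial part of $[a,b]$ lies between $f_a$ and $5f_a$. This gives the first claim.

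Since $w_k\leq2f_k$, we have $m^+(r_k,w_k)\leq Cm^+(r_k,f_k)$. For $a<k\leq b$, Lemma \ref{cost}(c) gives
$$m^-(r_k,w_k)\leq C+C\La^{k-b}m^-(r_b,f_b).$$
Sum over $k\leq n$. In the last term, an interval with $b\leq n$ contributes at most $Cm^-(r_b,f_b)$. An interval with $a\leq n<b$ contributes at most $Cb\La^{n-b}=O(n)$.
\end{proof}

We now sort the annuli into three kinds.
\begin{itemize}
\item $\A_k$ is {\it fat} if $m^+(r_k,w_k)\geq100\La N$. Then we set $m_k=\lfloor m^+(r_k,w_k)/N\rfloor$ and $n_k=m_k^2$.
\item $\A_k$ is {\it thin} if $m^-(r_k,w_k)\geq100\La N$. Then we set $m_k=\lfloor m^-(r_k,w_k)/N\rfloor$ and $n_k=m_k$.
\item Otherwise $\A_k$ is {\it ordinary}, and we set $m_k=2$ and $n_k=1$.
\end{itemize}
Let $h_k=r_k/m_k$. By Lemmas \ref{cost}(b) and \ref{targets},
\begin{equation}\label{cheap}
n_kv(h_k)\asymp w_k,\qquad\sum_{k\leq n,\ \A_k\ {\rm fat\ or\ thin}}n_k\leq\frac{C'n}N .
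\end{equation}
The constants in the first relation depend on $N$, but $C'$ does not. Since $m_k=O(k)$, we can fix $k_0$ so that for $k\geq k_0$ the number $h_k$ is large, $h_k\geq10\sqrt{r_k}$ and $v(h_k)\geq r_k^{3/2}$. From now on $k\geq k_0$.

The {\it inner ring} of $\A_k$ is $A(r_k,r_k+h_k)$, and its {\it outer ring} is $A(r_{k+1}-\La h_k,r_{k+1})$. Let $d_k(x)$ be the distance from $x$ to the union of the two circles bounding $\A_k$ and the segment $[r_k,r_{k+1}]\times\{0\}$. If $\A_k$ is thin, set
$$D_k=\{x\in\A_k:d_k(x)\leq\La h_k\},\qquad X_k=\{x\in\A_k:d_k(x)<3\La h_k\}.$$
Otherwise set $D_k=X_k=\A_k$. In all cases $D_k$ contains both rings.

We use four monotone events. The universal constant $c_2$ is specified in Lemma \ref{prob}.
\begin{itemize}
\item[$I_k$:] Some open cluster of $D_k$ has at least $c_2n_kv(h_k)$ sites and contains a circuit around the origin in each of the two rings.
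\item[$W_k$:] There is a closed circuit in $\{x\in\A_k:2\La h_k<d_k(x)<3\La h_k\}$ that surrounds $\A_k\setminus X_k$. (If $\A_k$ is not thin, $W_k$ is the sure event.)
\item[$U_k$:] Among the sites $x\in X_k$ at distance at least $10\sqrt{r_k}$ from the two circles, at most $Kn_kv(h_k)$ are joined by an open path in $\A_k$ to $\partial\A_k\cup\partial B(x,h_k)$.
\item[$J_k$:] (For $k>k_0$.) An open path crosses the annulus formed by the outer ring of $\A_{k-1}$ and the inner ring of $\A_k$.
\end{itemize}
The events $I_k$ and $J_k$ are increasing, while $W_k$ and $U_k$ are decreasing. All four are $\sqrt{r_k}$-coarse. The annulus in $J_k$ is contained in $A(r_k/2,3r_k/2)$, so $\P(J_k)\geq c_1$ for a universal $c_1\in(0,1)$. Put $E_k=I_k\cap W_k$ and $a_k=\P(E_k)$.

\begin{lem}\label{prob}
For a suitable $c_2>0$, every annulus satisfies $a_k\geq e^{-C_\La n_k}$, where $C_\La$ depends only on $\La$. An ordinary annulus satisfies $a_k\geq c\,\pi(r_{k+1})/\pi(r_k)$, where $c$ is universal.
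\end{lem}

\begin{proof}
We drop the index $k$ from $r_k$, $h_k$ and $m_k$. Say that there is a {\it seed} at $z$ if some open cluster of $B(z,h)$ has at least $c_0v(h)$ sites and contains a circuit surrounding $B(z,h/2)$. This event is increasing. By Lemma \ref{seed}, it has probability at least $c_0$ for a universal $c_0>0$.

Let {\it row $i$} be the part of $\A_k$ in the rectangle $[0,5r]\times[3ih-h/4,3ih+h/4]$. We use the rows $0\leq i<\lfloor m/10\rfloor$ in the fat case, and only row $0$ otherwise. Require the following:
\begin{itemize}
\item an open circuit around the origin in each ring;
\item an open lengthwise crossing of each row;
\item seeds at the points $(2r+3lh,3ih)$, $0\leq l\leq m/3$, for each row $i$;
\item an open crossing of $\A_k$, which in the thin case must stay within distance $h/4$ of the positive horizontal axis.
\end{itemize}
The crossing of a row meets the circuit in the inner ring and the circuits of its own seeds. The crossing of $\A_k$ joins the circuits in the two rings. The seeds lie in disjoint discs contained in $D_k$, and there are at least $n_k/60$ of them. So $I_k$ holds with $c_2=c_0/60$.

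By RSW and the Harris inequality, a path or circuit along any of the strips or rings above, of width $w$ and length $L\geq w$, has probability at least $e^{-CL/w}$. An unrestricted crossing of $\A_k$ has probability at least $\pi(r_{k+1})/\pi(r_k)$. The Harris inequality now gives both bounds for $\P(I_k)$.

In the thin case, $W_k$ is independent of $I_k$. It asks for a closed circuit along a band of width $\La h$ and length $O(\La r)$, so $\P(W_k)\geq e^{-Cm}$ in the same way.
\end{proof}

We can now fix the parameters. By (\ref{arm}), we may choose $\La$ so that $c_1a_k/2\geq\La^{-5/48-\e/2}$ for all ordinary annuli. By (\ref{cheap}) and Lemma \ref{prob}, we may then choose $N$ so that
\begin{equation}\label{product}
\prod_{k_0\leq i<k}\frac{c_1a_i}2\geq r_k^{-5/48-\e}\qquad\mbox{for all }k\geq k_0.
\end{equation}
Finally, $X_k$ is covered by at most $C_\La n_k$ squares of the grid $h_k\Z^2$. By Lemmas \ref{up} and \ref{prob}, we may choose $K$ so that
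\begin{equation}\label{uk}
u_k:=\P(U_k^c)\leq e^{(C_\La-\lambda K)n_k}\leq c_1^2a_k/4 .
\end{equation}

Fix $n>k_0$. For $k_0\leq k\leq n$, define
$$F_k=\bigcap_{i=k}^nE_i\ \cap\bigcap_{i=k+1}^n(J_i\cap U_i),\qquad p_k=\P(F_k).$$
For $k>n$, let $F_k$ be the sure event, so that $p_k=1$. The event $F_k$ depends only on sites outside $B(r_k)$. Let $O$ be the event that all sites of $B(r_{k_0}+h_{k_0})$ are open, and set
$$F^n=O\cap F_{k_0}.$$

On $\bigcap_nF^n$, the events $O$ and $J_k$ join the origin to the clusters provided by the $I_k$. So the cluster $\C$ of the origin is infinite. By $W_k$, it avoids $\A_k\setminus X_k$. Using $I_k$ and $U_k$, we get for $k>k_0$
$$c_2n_kv(h_k)\leq|\C\cap\A_k|\leq Kn_kv(h_k)+C_\La r_k^{3/2}.$$
Thus $|\C\cap\A_k|\asymp w_k$, and $|\C\cap B(r_{k+1})|\asymp f(r_k)$ by Lemma \ref{targets}. This proves part (i) of Proposition \ref{events}.

For part (ii), we need to know how much probability is gained by dropping the constraints near the origin.

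\begin{lem}\label{recursion}
For all $k\geq k_0$, we have $p_k\leq Cr_k^{5/48+\e}\,\P(F^n)$, with $C$ independent of $k$ and $n$. In particular $\P(F^n)>0$.
\end{lem}

\begin{proof}
We show by downward induction that
\begin{equation}\label{step}
p_k\geq\frac{c_1a_k}2\,p_{k+1},\qquad k_0\leq k\leq n.
\end{equation}
This holds for $k=n$, because $p_n=a_n$. Suppose it holds for some $k>k_0$. We have
$$F_{k-1}=E_{k-1}\cap J_k\cap F_k\cap U_k .$$
Condition on all sites outside the two rings that define $J_k$. The event $E_{k-1}\cap F_k$ is increasing in the remaining sites. Indeed, $W_{k-1}$ and $W_k$ do not depend on them, and $U_k$ is not part of $F_k$. By the Harris inequality and independence,
$$\P(E_{k-1}\cap J_k\cap F_k)\geq c_1a_{k-1}p_k .$$
On the other hand, $F_k\subset F_{k+1}$, and the events $E_{k-1}$, $U_k$ and $F_{k+1}$ are independent. Therefore
$$p_{k-1}\geq a_{k-1}(c_1p_k-u_kp_{k+1})\geq a_{k-1}p_k\Big(c_1-\frac{2u_k}{c_1a_k}\Big)\geq\frac{c_1a_{k-1}}2\,p_k ,$$
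where the last step is (\ref{uk}). This proves (\ref{step}).

The same use of the Harris inequality gives $\P(F^n)\geq\P(O)p_{k_0}$. With (\ref{product}), this proves the lemma for $k\leq n+1$. For larger $k$ it follows from the case $k=n+1$.
\end{proof}

We turn to the proof of part (ii). Write $F=F^n$, and let $\Pi_k$ be conditional expectation given the sites of $B(r_k)$. Fix $l$ with $k_0<l\leq n+1$. In the Fourier expansion of $F$, group the sets $S\not\subset B(r_l)$ according to the outermost annulus $\A_k$ that they meet. Such a set lies in $B(r_{k+2})$ and contains some $x\in\A_k$. Hence
\begin{equation}\label{split}
Q_t(F)\leq Q_t(\Pi_lF)+\sum_{k=l}^n\ \sum_{x\in\A_k}Q_t(\Pi_{k+2}\nabla_xF).
\end{equation}

Since $F\subset H(r_{l-1})\cap F_l$, we have $\Pi_lF\leq p_lH(r_{l-1})$. By (\ref{gps}), (\ref{arm}) and Lemma \ref{recursion},
\begin{equation}\label{first}
Q_t(\Pi_lF)\leq Ct^{-5/36-\e}\,r_l^{4\e}\,\P(F)^2 .
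\end{equation}

Now let $x\in\A_k$ with $l\leq k\leq n$. Among the events defining $F$, only those in
$${\cal G}_k=\{I_k,W_k,U_k,J_k,J_{k+1}\}$$
can depend on $x$. If $\nabla_xF\neq0$, then $\nabla_xG\neq0$ for some $G\in{\cal G}_k$, and all the defining events outside ${\cal G}_k$ occur. The latter imply $H(r_{k-1})$ and $F_{k+2}$. So
$$|\nabla_xF|\leq H(r_{k-1})\cdot\Big(\sum_{G\in{\cal G}_k}|\nabla_xG|\Big)\cdot F_{k+2}.$$
The three factors depend on $B(r_{k-1})$, on $A(r_{k-1},r_{k+2})$ and on the complement of $B(r_{k+2})$, respectively. Applying $\Pi_{k+2}$ replaces the last factor by $p_{k+2}$. The properties of $Q_t$ and Proposition \ref{coarse} now give
\begin{align}
\sum_{x\in\A_k}Q_t(\Pi_{k+2}\nabla_xF)
&\leq 5\,p_{k+2}^2\,Q_t(H(r_{k-1}))\sum_{G\in{\cal G}_k}\sum_xQ_t(|\nabla_xG|)\nonumber\\
&\leq Ct^{-5/36-\e}\,r_k^{4\e}\,\P(F)^2\cdot r_k^{-1/40}t^{-3}.\label{second}
\end{align}

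Let $l_0$ be the least integer greater than $k_0$ with $r_{l_0}\geq t^{-120}$, and take $l=\min(l_0,n+1)$. Then $r_l\leq Ct^{-120}$. If $l=n+1$, the sum in (\ref{split}) is empty. Otherwise $r_l^{-1/40}t^{-3}\leq1$, and since $4\e<1/40$,
$$\sum_{k\geq l}r_k^{4\e-1/40}t^{-3}\leq Cr_l^{4\e}.$$
In both cases, (\ref{split})--(\ref{second}) yield $Q_t(F)\leq Ct^{-5/36-481\e}\,\P(F)^2$. This completes the proof of Proposition \ref{events}.

\section{Hausdorff Dimension}

\subsection{Lower Bound}

We deduce Theorem \ref{main} from Proposition \ref{events} by the following form of Frostman's lemma.

\begin{lem}{\bf\cite[Section 6]{SS}}\label{frost}
Let $T_n$ be a decreasing sequence of compact subsets of $[0,1]$, let $\sigma_n$ be a measure supported on $T_n$, and let $0<\alpha<1$. Suppose that for some $M<\infty$ and infinitely many $n$,
\begin{equation}\label{fr}
\sigma_n([0,1])\geq1/M,\qquad\iint|t-t'|^{-\alpha}\,\sigma_n(dt)\,\sigma_n(dt')\leq M .
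\end{equation}
Then $\dim_H\bigcap_nT_n\geq\alpha$.
\end{lem}

Fix $0<\alpha<31/36$, and take $\e$ so small that $\alpha+5/36+481\e<1$. Let $T_n$ be the closure of $\{t\in[0,1]:\omega_t\in F^n\}$, and define a measure on $[0,1]$ by
$$\sigma_n(dt)=\frac{1_{\{\omega_t\in F^n\}}}{\P(F^n)}\,dt .$$
Its total mass has mean one. By stationarity and Proposition \ref{events}(ii), the double integral in (\ref{fr}) has mean at most
$$C\int_0^1\!\!\int_0^1|t-t'|^{-\alpha-5/36-481\e}\,dt\,dt'<\infty .$$
The same quantity bounds the second moment of the total mass. By the Paley--Zygmund and Markov inequalities, there is $M$ such that (\ref{fr}) has probability bounded below, uniformly in $n$. So with positive probability (\ref{fr}) holds for infinitely many $n$, and then $\dim_H\bigcap_nT_n\geq\alpha$.

A time $t\in T_n$ with $\omega_t\notin F^n$ is a ring of one of the clocks, and there are only countably many rings. By Proposition \ref{events}(i), the set $\{t\in\T\cap[0,1]:V_t\approx f\}$ therefore has dimension at least $\alpha$ with positive probability. The dynamics is ergodic in time, so almost surely the same happens in some interval $[i,i+1]$. Letting $\alpha\uparrow31/36$ and recalling that $\dim_H\T=31/36$ proves Theorem \ref{main}.

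\subsection{Upper Bound}

In the construction above, the constants in $V_t\approx f$ grow as the dimension approaches $31/36$. This cannot be avoided. Define
$$\T(K)=\Big\{t\in\T:\ \limsup_{r\to\infty}V_t(r)/v(r)\leq K\Big\}.$$

\begin{prop}\label{upper}
For every $K<\infty$ there is $c(K)>0$ such that $\dim_H\T(K)\leq31/36-c(K)$ almost surely. Moreover, $\dim_H\T(K)\to31/36$ as $K\to\infty$.
\end{prop}

\begin{proof}
The non-decreasing function $\bar v(r)=\sup_{s\leq r}v(s)$ is comparable to $v$, so it is admissible. Since $v(2r)\asymp v(r)$, the relation $V_t\approx\bar v$ means $V_t\asymp v$. The second claim thus follows from Theorem \ref{main}.

For the first claim, take $\La=16$ and define $I_k$ as for a fat annulus, with one fixed value $m_k=m$. By (\ref{arm}), we can choose $m$ so large that $c_2m^2v(r_k/m)>(K+1)v(r_{k+1})$ for all $k$. By the proof of Lemma \ref{prob}, $\P(I_k)\geq a>0$ for all large $k$. An infinite cluster of the origin meets every circuit around the origin. So for each $t\in\T(K)$ there is $k_1$ such that $\omega_t\notin I_k$ for all $k\geq k_1$. It is enough to bound the dimension of the set $\T'$ of exceptional times in $[0,1]$ with this property, for a fixed large $k_1$.

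As in \cite{HPS97,FNRS}, we compare with extremal static configurations. Fix a time interval of length $\eta$. Declare a site open in $\overline\omega$ if it is open at some time of the interval, and open in $\underline\omega$ if it is open throughout. If the interval meets $\T'$, then the origin percolates in $\overline\omega$, and $\underline\omega\notin I_k$ for all $k\geq k_1$. The pairs $(\underline\omega(x),\overline\omega(x))$ are independent and take values in a totally ordered set. By the Harris inequality, these two events are negatively correlated.

The density of $\overline\omega$ is at most $1/2+\eta$, so the first event has probability at most $\eta^{5/36+o(1)}$ \cite{SW}. If $r_{k+1}\leq\eta^{-1/3}$, then with probability $1-O(\eta^{1/3})$ no clock in $\A_k$ rings during the interval. For small $\eta$, this gives $\P(\underline\omega\in I_k)\geq a/2$. These events are independent, and there are of order $\log(1/\eta)$ of them. So the second event has probability at most $\eta^{c(K)}$, for some $c(K)\in(0,1/2)$.

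Thus $\T'$ meets on average at most $\eta^{-31/36+c(K)+o(1)}$ intervals of a partition of $[0,1]$ of mesh $\eta$. Fatou's lemma gives the stated bound on its dimension.
\end{proof}

\section{Extreme Growth Rates}

It remains to prove Corollary \ref{env}. By Theorem \ref{tame}, for $t\in\T$ and all large $n$,
$$m^+(2^n,V_t(2^n))\leq C\sqrt n,\qquad m^-(2^n,V_t(2^n))\leq Cn.$$
With (\ref{arm}) and the monotonicity of $V_t$, this gives (i). If $y/v(r)\notin[1/K,K]$, then $\Psi(r,y)\geq cK$ by (\ref{arm}). So (ii) also follows from Theorem \ref{tame}.

The first property in (iii) is Theorem \ref{main} for $\bar v$. For the other two, let $\rho_i=2^{2^i}$, $i\geq1$, and consider the non-decreasing functions
$$f_+(r)=\max\Big(\bar v(r),\ \max_{\rho_i\leq r}v_+(\rho_i)\Big),\qquad f_-(r)=\min\Big(\bar v(r),\ \min_{\rho_i\geq r}v_-(\rho_i)\Big).$$
Both $m^-(r,f_+(r))$ and $m^+(r,f_-(r))$ are bounded. By Lemma \ref{cost}(a) and (c),
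\begin{align*}
m^+(2^j,f_+(2^j))^2&\leq C+C\sum_{i:\,2^i\leq j}2^i\,4^{2^i-j},\\
m^-(2^j,f_-(2^j))&\leq C+C\sum_{i:\,2^i\geq j}2^i\,2^{j-2^i}.
\end{align*}
Each right-hand side sums to $O(n)$ over $j\leq n$. So $f_+$ and $f_-$ are admissible.

If $V_t\approx f_+$, then $V_t(C\rho_i)\geq c\,v_+(C\rho_i)$ for all large $i$. If $V_t\approx f_-$, then $V_t(\rho_i/C)\leq C'v_-(\rho_i/C)$ for all large $i$. Part (iii) now follows from Theorem \ref{main}.

\appendix
\section{Some Estimates On Critical Clusters (Proofs of Lemmas \ref{up} and \ref{low})}

The arguments here are variants of standard ones; see \cite{K,BCKS,J,Ki}. We use the following consequence of the moment bounds in \cite{BCKS,Ki}. For a square $S$ of side $h\geq1$, let $Y_S$ be the number of sites $x\in S$ joined by an open path to $\partial B(x,h)$. There is a universal $\lambda_0>0$ such that
\begin{equation}\label{moment}
\E\exp\big(\lambda_0Y_S/v(h)\big)\leq e .
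\end{equation}

\begin{lem}\label{seed}
There are $c_0,h_0>0$ such that for $h\geq h_0$ and every $z$, the following has probability at least $c_0$: some open cluster of $B(z,h)$ has at least $c_0v(h)$ sites and contains a circuit surrounding $B(z,h/2)$.
\end{lem}

\begin{proof}
Let $Z$ be the number of sites of $B(z,h/2)$ joined by an open path to $\partial B(z,h)$. Then $\E Z\geq cv(h)$, and $\E Z^2\leq Cv(h)^2$ by (\ref{moment}). By the Paley--Zygmund inequality, $Z\geq cv(h)$ with probability at least $c$. By RSW and the Harris inequality, we may also require an open circuit in $B(z,h)\setminus B(z,h/2)$ surrounding $z$. All sites counted by $Z$ belong to the cluster of this circuit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{up}]
Let $d(x)$ be the smaller of $h$ and the distance from $x$ to the two circles bounding $A$. At most $Cnh\leq Cnv(h)$ sites of $X$ have $d(x)\leq4$. Each other site satisfies $2s_i<d(x)\leq4s_i$ for some $i\geq2$, where $s_i=2^{-i}h\geq1$. Let $Y_i$ be the contribution to $Y$ of the sites with this value of $i$.

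These sites are covered by $Cn2^i$ squares of the grid $s_i\Z^2$, and $Y_i$ is at most the sum of the corresponding variables $Y_S$. The squares split into $16$ classes, within each of which the $Y_S$ are independent. By (\ref{moment}) and H\"older's inequality,
$$\E\exp\big(\lambda_0Y_i/(16v(s_i))\big)\leq\exp(Cn2^i).$$

Put $\theta_i=2^{-i/2-1}$, so that $\sum_{i\geq2}\theta_i<1$. By (\ref{arm}), $v(s_i)/(\theta_iv(h))\leq C2^{-i}$. For small $\lambda$, Jensen's inequality therefore gives
$$\E\exp\big(\lambda Y_i/(\theta_iv(h))\big)\leq\exp(C\lambda n).$$
H\"older's inequality with the weights $\theta_i$ now yields $\E\exp(\lambda Y/v(h))\leq\exp(C\lambda n)$. This is at most $e^n$ when $\lambda$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{low}]
Put $h=r/m$. We may assume that $m$ is large. We may also assume that $h$ is large, since a crossing has at least $cr$ sites and $m\,v(h)=rh\pi(h)$.

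Let $\ell=r/20$. A crossing of the annulus passes near the circle of radius $3r/2$. It therefore crosses, in the short direction, one of a bounded number of $\ell\times3\ell$ rectangles whose $\ell$-neighborhoods lie in the annulus. Fix one of them, and write it as $R=[0,\ell]\times[0,3\ell]$ in suitable coordinates.

Let $\gamma_1$ be the lowest open left-right crossing of $R$, and let $\gamma_{i+1}$ be the lowest one strictly above $\gamma_i$, as long as these exist. Every open left-right crossing meets some $\gamma_i$. By RSW, $\gamma_i$ exists with probability at most $(1-c)^i$. So it suffices to show that, conditionally on $\gamma_i=\gamma$, the cluster of $\gamma$ in the annulus has at least $c\,m\,v(h)$ sites with probability at least $1-Ce^{-cm}$.

Replace the states of the sites of $R$ on or below $\gamma$ by fresh independent ones. Under the conditioning, the resulting configuration $\omega'$ is critical percolation. Choose $cm$ numbers $x_j\in[\ell/3,2\ell/3]$, spaced $20h$ apart. Let $y_j$ be the maximal height of $\gamma$ over $[x_j-h,x_j+h]$, and set $z_j=(x_j,y_j+2h)$. The disc $B(z_j,h)$ lies above $\gamma$, and $\gamma$ enters $B(z_j,3h)$.

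Let $G_j$ be the event that, in $\omega'$:
\begin{itemize}
\item the event of Lemma \ref{seed} occurs at $z_j$;
\item an open path joins $B(z_j,h/2)$ to $\partial B(z_j,8h)$;
\item an open circuit in $B(z_j,8h)\setminus B(z_j,4h)$ surrounds $z_j$.
\end{itemize}
The events $G_j$ are independent, and each has probability at least $c$. On $G_j$, the last circuit meets $\gamma$. So an $\omega'$-open path in $B(z_j,8h)$ leads from the cluster of Lemma \ref{seed} to $\gamma$. Until it first meets $\gamma$, this path stays above $\gamma$, where $\omega'$ agrees with the original configuration. Hence each $G_j$ that occurs contributes at least $c_0v(h)$ sites of $B(z_j,h)$ to the cluster of $\gamma$. A Chernoff bound for the number of these events completes the proof.
\end{proof}

\end{document}
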